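\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Scalar MSCR Codes Beyond the Product Matrix Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k,d,t)$ minimum storage cooperative regenerating (MSCR) code repairs any $t$ nodes with optimal bandwidth. It is scalar if each node stores only $d-k+t$ symbols. Zhang and Zhang constructed scalar MSCR codes for $d\geq\max\{2k-1-t,k\}$ and excluded linear ones with invariant repair spaces for $k<d<2k-2-t$. We construct scalar codes in the remaining case $d=2k-2-t>k$. For $t=2$ they exist for every length, and for $t=1$ the same construction gives scalar MSR codes with $d=2k-3$. For $t\geq3$ we characterize, in terms of plane curves, when a linear scalar code with invariant repair spaces exists. The length must satisfy $n\leq(d-k+1)^2+3$, and every such length is attained when $d-k$ is a prime power. We also remove the invariance assumption from the nonexistence result whenever $(d-k)(k-t)\geq t$. In particular, a linear scalar MSCR code for two failures exists if and only if $d=k$ or $d\geq2k-4$.
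\end{abstract}

\section{Introduction}\label{sec1}
A distributed storage system spreads a file over $n$ nodes so that any $k$ of them suffice to read it, and it must rebuild failed nodes with little network traffic. The regenerating codes of Dimakis et al.\ \cite{Dimakis} achieve the optimal tradeoff between storage and traffic for a single failure. Those with the least storage are called MSR codes.

Cooperative repair \cite{Hu,ShumHu} treats $t$ simultaneous failures. In Phase~1, each of $t$ newcomers downloads $\beta$ symbols from each of $d$ surviving nodes of its choice, called helpers. In Phase~2, each newcomer sends $\beta$ symbols to every other newcomer. In an MSCR code the file has $k\alpha$ symbols, each node stores
\[
\alpha=(d-k+t)\beta
\]
symbols, and the two phases restore the failed nodes exactly. The case $t=1$ is an MSR code. The sub-packetization $\alpha$ is smallest when $\beta=1$, and the code is then called \emph{scalar}.

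Scalar MSCR codes were first found for special parameters, such as $d=k$ \cite{ShumHu}, $k=2$ \cite{Scouarnec} and $n=2k$ \cite{ShumChen}. Zhang and Zhang \cite{ZZ} extended the product matrix construction of Rashmi, Shah and Kumar \cite{RSK} to all $d\geq\max\{2k-1-t,k\}$. They also proved that for $k<d<2k-2-t$ there is no linear scalar code with \emph{invariant repair spaces}. Invariance means that the symbol sent by a helper to a newcomer depends only on these two nodes. Their work leaves open the case $d=2k-2-t$, and whether invariance is needed for nonexistence.

The same gap occurs for $t=1$, between the construction for $d\geq2k-2$ in \cite{RSK} and the nonexistence result for $k<d<2k-3$ in \cite{Shah}. The only scalar codes with $d=2k-3>k$ and repair of all nodes that we know of have $(n,k,d)=(6,4,5)$; see \cite{ZLH2,Wu}.

Later work has reduced the sub-packetization of nonscalar codes. MSCR codes for all parameters were given in \cite{YeBarg} and improved in \cite{Ye,ZLH}. To our knowledge the best general value is $\alpha=(d-k+t)(d-k+1)^{\lceil n/2\rceil}$ \cite{ZLH}; see the comparison in \cite{ZXL}. For $t=1$, the codes of \cite{LWHY,DW,Wang} go below $d=2k-2$, but with $\beta>1$.

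Our results are as follows. Throughout, $s=d-k+1$, and a code is said to exist if it exists over some finite field.

\begin{theorem}\label{main}
Let $k<d\leq n-t$.
\begin{enumerate}
\item[(a)] If $t\in\{1,2\}$ and $d=2k-2-t$, there is an explicit linear scalar $(n,k,d,t)$ MSCR code with invariant repair spaces.
\item[(b)] If $t\geq3$ and $d=2k-2-t$, a linear scalar MSCR code with invariant repair spaces exists if and only if there is an $s$-monoidal set of $n$ points (Definition~\ref{defmon}). The condition $n\leq s^2+3$ is necessary. It is also sufficient when $d-k$ is a prime power.
\item[(c)] If $d<2k-2-t$ and $(d-k)(k-t)\geq t$, there is no linear scalar MSCR code, with or without invariant repair spaces.
\end{enumerate}
\end{theorem}

Since $d<2k-2-t$ gives $k-t\geq s+2\geq4$, part (c) covers all $t\leq4$. It also covers all $t\leq k/2$. Together with the constructions of \cite{ShumHu,RSK,ZZ}, parts (a) and (c) give a complete answer for one and two failures.

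\begin{corollary}
For $t\in\{1,2\}$ and $k\leq d\leq n-t$, a linear scalar $(n,k,d,t)$ MSCR code exists if and only if $d=k$ or $d\geq2k-2-t$.
\end{corollary}

When $n=d+t$, the inequality in (b) reads $(d-k)^2\geq2t-2$. So there are infinitely many new parameter sets for each $t$. For example, we obtain $\alpha=3$ for $(n,k,d,t)=(8,5,6,2)$ and $\alpha=5$ for $(12,7,9,3)$, where \cite{ZLH} has $\alpha=48$ and $\alpha=3645$. For $t\geq2$ the price is a larger field.

Section~\ref{sec2} defines the code and treats $t=1$. Sections~\ref{sec3} and~\ref{sec4} treat $t=2$ and $t\geq3$. Section~\ref{sec5} proves the nonexistence results, using a classification lemma proved in the Appendix. Section~\ref{sec6} lists what remains open.

\section{The plane code framework}\label{sec2}
We write $[n]=\{1,\dots,n\}$, and $S+i$, $S-i$ for a set with an element added or removed. For a scalar code, the condition $d=2k-2-t$ is equivalent to $k=\alpha+2$. In that case
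\begin{equation}\label{par}
\alpha=s+t-1,\qquad d=2\alpha+2-t=\alpha+s+1=2s+t .
\end{equation}

Take points $P_i=(x_i,y_i)\in\F^2$, $i\in[n]$, with distinct $x_i$ and no three collinear. Let $m_{ij}$ be the slope of the line $P_iP_j$. For fixed $j$, these slopes are distinct.

A message is a triple $F_0,F_1,F_2\in\F[z,w]$. Here $F_0$ and $F_1$ have total degree at most $\alpha-1$, and $F_2$ is homogeneous of degree $\alpha-1$. A message thus has $\alpha(\alpha+1)+\alpha=k\alpha$ coefficients. Node $i$ stores the $\alpha$ coefficients of
\[
c_i(z)=(F_0+x_iF_1+y_iF_2)(z,\,y_i-x_iz).
\]
When it helps node $j$, it always sends $c_i(m_{ij})$. We call this the \emph{plane code} on $P_1,\dots,P_n$. Allowing any $F_2$ of degree at most $\alpha-1$ gives the same codewords, because triples $(-wG,-zG,G)$ encode to zero.

\begin{remark}
The point $(z,w)$ represents the line $y=zx+w$, so node $i$ stores data about the lines through $P_i$. Any two nodes store related data about the line joining them. This plays the role of the symmetry of the message matrices in \cite{RSK,ZZ}. Polynomial descriptions of those codes appear in \cite{DW}.
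\end{remark}

Put $b_j(z)=(F_1+zF_2)(z,y_j-x_jz)$, which has degree at most $\alpha$. At $z=m_{ij}$ we have $y_i-x_iz=y_j-x_jz$, and therefore
\begin{equation}\label{key}
c_i(m_{ij})=c_j(m_{ij})+(x_i-x_j)\,b_j(m_{ij}),\qquad b_i(m_{ij})=b_j(m_{ij}).
\end{equation}

\begin{lemma}[Data reconstruction]\label{mds}
Any $k=\alpha+2$ nodes determine the message.
\end{lemma}
\begin{proof}
Suppose $k$ nodes store zero, and let $j$ be one of them. By (\ref{key}), $b_j$ vanishes at $\alpha+1$ slopes, so $b_j=0$. Hence $F_1+zF_2$, of degree at most $\alpha$, is divisible by the $\alpha+2$ distinct linear polynomials $w+x_jz-y_j$. So it is zero. Its homogeneous part of degree $\alpha$ is $zF_2$, whence $F_2=F_1=0$. Then $F_0$ is divisible by the same linear polynomials, and $F_0=0$.
\end{proof}

The following language is convenient for repair. Fix a node $j$. The \emph{height} of a pair $R=(A,B)\in\F[z]^2$ is $\max\{\deg A+1,\deg B\}$. The pairs of height at most $e$ form a space $\mathcal R_e$ of dimension $2e+1$. For $i\neq j$ put
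\[
R(P_i)=A(m_{ij})+(x_i-x_j)B(m_{ij}).
\]
By (\ref{key}), helper $i$ sends $R(P_i)$, where $R=(c_j,b_j)\in\mathcal R_\alpha$. Every element of $\mathcal R_\alpha$ arises from a message. Indeed, by Lemma~\ref{mds}, node $j$ and $k-1$ helper symbols give $2\alpha+1$ independent linear functions of $(c_j,b_j)$.

For pairs of heights $e$ and $e'$, the polynomial $[R,R']=AB'-A'B$ has degree at most $e+e'-1$. It vanishes at $m_{ij}$ whenever $R(P_i)=R'(P_i)=0$. If it is zero and the entries of $R'$ are coprime, then $R=hR'$ for a polynomial $h$.

\subsection{Points on a cubic and MSR codes with $d=2k-3$}
Let $y_i=x_i^3$. Three such points are collinear exactly when their $x$-coordinates sum to zero. Put $m_j(x)=x^2+x_jx+x_j^2$, so that $m_{ij}=m_j(x_i)$. To $R=(A,B)\in\mathcal R_\alpha$ associate
\[
g(x)=A(m_j(x))+(x-x_j)B(m_j(x)).
\]
Then $g(x_i)=R(P_i)$. The first summand has even degree and the second has odd degree, so $R\mapsto g$ is injective. Comparing the two top coefficients and counting dimensions shows that its image is
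\[
V_j=\{g:\ \deg g\leq2\alpha+1,\ \ [x^{2\alpha}]g=(\alpha-1)x_j\,[x^{2\alpha+1}]g\}.
\]
In particular, if $g\in V_j$ has degree $2\alpha+1$, its roots sum to $-(\alpha-1)x_j$.

\begin{theorem}\label{t1}
Let $k\geq4$, $d=2k-3$ and $n>d$. Let $p$ be a prime not dividing $3(k-2)$, and let $q\geq pn$ be a power of $p$. Choose distinct $x_i\in\F_q$ of trace $1$ over $\F_p$. Then the plane code on the points $(x_i,x_i^3)$ is a scalar $(n,k,d)$ MSR code.
\end{theorem}
\begin{proof}
There are $q/p\geq n$ elements of trace $1$. A sum of three of them has trace $3\neq0$, so no three points are collinear. Suppose a nonzero $g\in V_j$ vanishes at $x_i$ for all $i$ in a set $H$ of $d=2\alpha+1$ helpers. Then $(\alpha-1)x_j+\sum_{i\in H}x_i=0$. But this element has trace $3\alpha\neq0$. So the helper symbols determine $(c_j,b_j)$.
\end{proof}

\section{MSCR codes with $d=2k-4$ and $t=2$}\label{sec3}
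Now $d=2\alpha$, so each newcomer is one symbol short after Phase~1. The two newcomers make up the shortfall using the third point at which their line meets the cubic.

Let $k\geq5$ and $n\geq d+2$, and let $p\geq n$ be a prime. Choose $\theta$ of degree $4\alpha+3=4k-5$ over $\F_p$. Put $\F=\F_p(\theta)$ and $x_i=\theta+i$ for $i\in[n]$. Since $p>3$, no three of the points $(x_i,x_i^3)$ are collinear.

\begin{theorem}[Cooperative repair]\label{t2}
The plane code on these points is a scalar $(n,k,2k-4,2)$ MSCR code.
\end{theorem}
\begin{proof}
Let nodes $j,j'$ fail, with helper sets $H_j,H_{j'}$. Let $g_j\in V_j$ correspond to $(c_j,b_j)$. Each definition below for $j$ is also made for $j'$.

In Phase~1, newcomer $j$ learns $g_j(x_i)$ for $i\in H_j$. This determines $g_j$ up to adding a scalar multiple of
\[
\Pi_j(x)=\Big(x+(\alpha-1)x_j+\sum_{i\in H_j}x_i\Big)\prod_{i\in H_j}(x-x_i).
\]
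Put $u=-x_j-x_{j'}$. As a polynomial in $\theta$ over $\F_p$, the element $\Pi_j(u)$ has degree $2\alpha+1$, with leading coefficient $3(\alpha-1)9^{\alpha}\neq0$. So $\Pi_j(u)\neq0$, and it suffices for newcomer $j$ to learn $g_j(u)$. Note also that $\Pi_j(x_{j'})$ has degree at most $1$ in $\theta$.

Let $L(x)=c_j(m_{jj'})+(x-x_j)b_j(m_{jj'})$. By (\ref{key}), $L$ is unchanged when $j$ and $j'$ are swapped. Since $m_j(u)=m_j(x_{j'})=m_{jj'}$,
\[
g_j(u)=g_{j'}(u)=L(u),\qquad g_j(x_{j'})=L(x_{j'}),\qquad g_{j'}(x_j)=L(x_j).
\]
Put $\rho_j=\Pi_j(x_{j'})/\Pi_j(u)$. Newcomer $j$ can compute
\[
v_j=g_j(x_{j'})-\rho_jg_j(u),
\]
because this expression vanishes on $\Pi_j$. In Phase~2 the newcomers exchange $v_j$ and $v_{j'}$. As $\deg L\leq1$,
\[
(u-x_j)v_j+(x_{j'}-u)v_{j'}=\Delta L(u),\qquad
\Delta=(x_{j'}-x_j)-(u-x_j)\rho_j-(x_{j'}-u)\rho_{j'}.
\]
Multiply $\Delta$ by $\Pi_j(u)\Pi_{j'}(u)$. The first term then has degree $4\alpha+2$ in $\theta$, and the other two have degree at most $2\alpha+3<4\alpha+2$. Since $\theta$ has degree $4\alpha+3$, we get $\Delta\neq0$. Both newcomers therefore obtain $L(u)$, and with it $c_j$ and $c_{j'}$ respectively.
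\end{proof}

Theorems~\ref{t1} and~\ref{t2} prove Theorem~\ref{main}(a).

\section{MSCR codes with $d=2k-2-t$ and $t\geq3$}\label{sec4}
For more failures we need points in special position. A \emph{monoid} with vertex $P$ is an absolutely irreducible plane curve of some degree $e\geq1$ that has multiplicity $e-1$ at $P$. In coordinates $(u,v)$ centered at $P$, its equation is $\tilde A(u,v)+\tilde B(u,v)=0$, with coprime forms of degrees $e-1$ and $e$. Putting $A=\tilde A(1,z)$ and $B=\tilde B(1,z)$ identifies the monoids of degree $e$ with vertex $P_j$ with the coprime pairs $R$ of height $e$, up to scalars. The curve contains $P_i$ exactly when $R(P_i)=0$. Monoids through prescribed points also arise in the theory of unexpected curves \cite{CHMN}.

\begin{definition}\label{defmon}
A finite subset of $\mathbb P^2(\overline{\F}_p)$, for some prime $p$, is \emph{$s$-monoidal} if no three of its points are collinear and each of its points is the vertex of a monoid of degree $s+1$ containing the whole set.
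\end{definition}

Over a large enough finite field we can choose affine coordinates in which such points are finite and have distinct $x$-coordinates. So they define a plane code.

\subsection{Cooperative repair}
As in \cite{ZZ}, each newcomer will compute the symbols that the other failed nodes would have sent to it as helpers, and return these symbols to them.

\begin{theorem}\label{t3}
Let $s,t\geq2$, $\alpha=s+t-1$, $k=\alpha+2$, $d=2k-2-t$ and $n\geq d+t$. The plane code on an $s$-monoidal set of $n$ points is a scalar $(n,k,d,t)$ MSCR code.
\end{theorem}
\begin{proof}
Let $j$ be a failed node, and let $R_j=(A_j,B_j)$ be the coprime pair of height $s+1$ that vanishes at all other points. Put $R=(c_j,b_j)$.

Suppose the $d$ symbols received by $j$ in Phase~1 are zero. Then $[R,R_j]$ has degree at most $\alpha+s$ and has $d=\alpha+s+1$ roots. Hence $R=hR_j$ with $\deg h\leq t-2$, and so $R(P_i)=0$ for every $i\neq j$. By linearity, newcomer $j$ can therefore compute $R(P_{j'})=c_{j'}(m_{jj'})$ for every failed node $j'\neq j$. It sends this symbol to $j'$ in Phase~2.

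In turn, $j$ receives $c_j(m_{jj'})$ from each of the $t-1$ other newcomers. Suppose all $d+t-1$ symbols received by $j$ are zero. Then $c_j=hA_j$ vanishes at these $t-1$ slopes. We have $A_j(m_{jj'})\neq0$, since otherwise $R_j(P_{j'})=0$ would make $m_{jj'}$ a common root of $A_j$ and $B_j$. So $h$ has $t-1$ roots, and $c_j=0$. Thus the received symbols determine $c_j$.
\end{proof}

\subsection{Monoidal sets of maximum size}
\begin{lemma}\label{bez}
For $s\geq2$, an $s$-monoidal set has at most $s^2+3$ points.
\end{lemma}
\begin{proof}
The monoids with vertices $P_1$ and $P_2$ are distinct. Otherwise the line $P_1P_2$ would meet that curve with multiplicity at least $2s>s+1$. They intersect with multiplicity at least $s$ at each of $P_1,P_2$, and they share the other $n-2$ points. B\'ezout's theorem gives $2s+n-2\leq(s+1)^2$.
\end{proof}

\begin{theorem}\label{frob}
If $s-1=Q$ is a power of a prime $p$, there is an $s$-monoidal set of $s^2+3=Q^2+2Q+4$ points in characteristic $p$.
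\end{theorem}
\begin{proof}
Write $X^{(Q)}$ for the coordinatewise $Q$-th power of a vector $X$, and identify a line with its coefficient vector $\ell$. Let $\varphi$ be a triple of quadratic forms in three variables over $\overline{\F}_p$. Let $Z$ be a finite set of projective points $X$ with $\varphi(X)\in\langle X^{(Q)}\rangle$. Assume that

\smallskip
$(*)$ for every line $\ell$ meeting $Z$, the quadratic form $\ell^{(Q)}\cdot\varphi$ is not identically zero on $\ell$.
\smallskip

We first show that $Z$ is $s$-monoidal. If $X\in Z$ lies on $\ell$, then $\ell^{(Q)}\cdot X^{(Q)}=0$, so $\ell^{(Q)}\cdot\varphi(X)=0$. By $(*)$, no three points of $Z$ are collinear. For $P\in Z$, the form
\[
\Phi_P(X)=\det\big(X^{(Q)},\varphi(X),P^{(Q)}\big)
\]
has degree $Q+2$ and vanishes on $Z$. Moreover,
\[
\Phi_P(P+\delta)=\det\big(\delta^{(Q)},\varphi(P+\delta)-\varphi(P),P^{(Q)}\big),
\]
so its multiplicity at $P$ is at least $Q+1$. On a line $\ell$ through $P$ we have $X\times P=\lambda(X)\ell$ for a nonzero linear form $\lambda$. There $\Phi_P=\pm\lambda^Q\,\ell^{(Q)}\cdot\varphi$, which is nonzero by $(*)$. So the curve contains no line through $P$. Its homogeneous parts of degrees $Q+1$ and $Q+2$ at $P$ are therefore nonzero and coprime, and it is a monoid.

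It remains to choose $\varphi$ in its $18$-dimensional space. Let $\mathcal V$ be the rank two bundle on $\mathbb P^2$ that is the cokernel of $X^{(Q)}:\mathcal O(2-Q)\to\mathcal O(2)^3$. Take for $Z$ the zero set of the section of $\mathcal V$ defined by $\varphi$.

Vanishing identically on a given line imposes three independent conditions on $\ell^{(Q)}\cdot\varphi$. Having a non-simple zero at a given point also has codimension three in the space of $\varphi$, because the value and first derivatives of $\varphi$ there can be prescribed freely. Lines and points move in two-dimensional families. So a general $\varphi$ satisfies $(*)$ and has only simple zeros.

The number of zeros of such a section is the degree of the top Chern class \cite[Prop.~14.1]{Fulton}. This is the coefficient of $h^2$ in $(1+2h)^3/(1+(2-Q)h)$, namely
\[
12-6(2-Q)+(2-Q)^2=Q^2+2Q+4.\qedhere
\]
\end{proof}

\begin{remark}
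For odd $Q$ there is an explicit choice, $\varphi=(X_1^2,X_2^2,X_0^2)$ with
\[
Z=\{(1:x:y):\ x^{Q+2}=y^2,\ x^2y^Q=1\}.
\]
The exponent matrix has determinant $Q^2+2Q+4$, which is prime to $p$, so this is $|Z|$. To check $(*)$, note that $\ell^{(Q)}\cdot\varphi$ is a smooth conic if all $\ell_i\neq0$. If exactly one $\ell_i$ is zero, it is a pair of lines through a coordinate point that is not on $\ell$. The coordinate lines miss $Z$.
\end{remark}

Subsets of $s$-monoidal sets are $s$-monoidal. Hence Theorems~\ref{t3} and~\ref{frob} prove the existence statements in Theorem~\ref{main}(b).

\section{Nonexistence of linear scalar MSCR codes}\label{sec5}
\subsection{The linear model}
Consider a linear scalar MSCR code with $s\geq2$. Let $W_j$ be the $\alpha$-dimensional space of linear functionals of the message that node $j$ can compute. Data reconstruction says that any $k$ of the $W_j$ form a direct sum decomposition of the space of all functionals. We call this the MDS property.

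In a repair, helper $j$ sends newcomer $i$ a functional $\sigma_{ji}\in W_j$. Each other newcomer sends a linear combination of the functionals it received in Phase~1. The $d+t-1$ functionals received by $i$ must span a space containing $W_i$. In general $\sigma_{ji}$ may depend on the failed set and the helper sets. The repair spaces are invariant if $\langle\sigma_{ji}\rangle$ does not.

For a set $T$ of $d+1=k+s$ nodes, let
\[
D_T=\Big\{(w_j)_{j\in T}:\ w_j\in W_j,\ \sum_jw_j=0\Big\}.
\]
By the MDS property, $D_T$ has dimension $s\alpha$ and projects isomorphically onto any $s$ of its coordinates.

\begin{lemma}\label{part}
Suppose $i$ is repaired with helper set $T-i$. Let
\[
U_i=\{w\in D_T:\ w_j\in\langle\sigma_{ji}\rangle\text{ for all }j\neq i\}.
\]
Then $\dim U_i=s$. The projection of $U_i$ to any $s$ coordinates other than $i$ is an isomorphism onto the sum of the corresponding lines $\langle\sigma_{ji}\rangle$. The projection to coordinate $i$ is injective. In particular, the $d$ helper symbols are independent, and their span meets $W_i$ in dimension $s$.
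\end{lemma}
\begin{proof}
The projection of $U_i$ to coordinate $i$ is the intersection of $W_i$ with the span of the helper symbols. Only $t-1$ further symbols arrive, so this has dimension at least $\alpha-(t-1)=s$. On the other hand, $U_i$ embeds in the sum of any $s$ of the spaces $\langle\sigma_{ji}\rangle$. So equality holds throughout and each $\sigma_{ji}$ is nonzero. A relation among the helper symbols is an element of $U_i$ with $w_i=0$, so it is trivial.
\end{proof}

\subsection{The case $k<d<2k-2-t$ without invariance}
The following is Theorem~\ref{main}(c). The proof uses a single repair pattern for each node of one set $T$.

\begin{theorem}\label{non}
If a linear scalar MSCR code has $k<d<2k-2-t$, then $(d-k)(k-t)\leq t-1$.
\end{theorem}
\begin{proof}
The hypothesis gives $k\geq\alpha+3$. Fix a set $T$ of $k+s$ nodes and a set $G$ of $t-1$ other nodes. For $i\in T$, define $\sigma_{ji}$ and $U_i$ from the repair of $G+i$ with helper set $T-i$. For $u\in U_i$ and $j\neq i$, write the $j$-th coordinate of $u$ as $h_{ji}(u)\sigma_{ji}$. By Lemma~\ref{part}, any $s$ of the $h_{ji}$ form a basis of $U_i^*$.

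\emph{Step 1: independent sets.} For $S\subset T$ with $|S|\leq k-1$ and any $j\in T\setminus S$, we claim that
\begin{equation}\label{rank}
\dim\sum_{i\in S}U_i=s\cdot\operatorname{rank}(\sigma_{ji})_{i\in S}.
\end{equation}
Projecting to $s$ nodes outside $S$ identifies the sum on the left with the direct sum of the spans of $(\sigma_{ji})_{i\in S}$ at those nodes. So it suffices to show that the rank is the same at any two nodes $j,l\notin S$. Choose $s-1$ further nodes outside $S$. The elements of $D_T$ vanishing on them form a space that projects isomorphically onto both $W_j$ and $W_l$. This space meets each $U_i$, $i\in S$, in a line, which projects onto $\langle\sigma_{ji}\rangle$ and $\langle\sigma_{li}\rangle$. The claim follows.

Call $S$ \emph{independent} if $\sum_{i\in S}U_i$ is direct, and call a minimal dependent set a \emph{circuit}. Independent sets have at most $\alpha$ elements, so circuits have at most $\alpha+1$. By (\ref{rank}), for every $j$, a subset $S$ of $T-j$ is independent exactly when $(\sigma_{ji})_{i\in S}$ is linearly independent.

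\emph{Step 2: circuits.} For a circuit $C$, let $K_C$ be the space of tuples $(u_i)_{i\in C}$ with $u_i\in U_i$ and $\sum u_i=0$. It has dimension $s$ and projects isomorphically onto each $U_i$. For $i,i'\in C$ this defines an isomorphism $\psi_C:U_i\to U_{i'}$.

For $j\notin C$ we have $\sum_{i\in C}h_{ji}(u_i)\sigma_{ji}=0$. These $\sigma_{ji}$ satisfy only one relation up to scalars, and it has full support. Hence $\psi_C$ maps $\ker h_{ji}$ onto $\ker h_{ji'}$ for all $j\notin C$.

For $p\in C$, the $p$-th coordinate of $u_p$ equals $-\sum_{i\in C-p}h_{pi}(u_i)\sigma_{pi}$, and it determines $u_p$. So the functionals $h_{pi}(u_i)$, $i\in C-p$, span $K_C^*$. Call $i,i'\in C-p$ \emph{parallel} if their functionals are proportional. There are then at least $s$ parallel classes.

Suppose that $i,i'\in C-p$ also lie in a circuit $C'$ with $p\notin C'$ and $|C\cup C'|\leq\alpha+2$. At least $k+s-\alpha-2\geq s+1$ nodes of $T$ lie outside $C\cup C'$. So $\psi_{C'}^{-1}\psi_C$ fixes $s+1$ hyperplanes of $U_i$ in general position, and it is a scalar. As $p\notin C'$, it follows that $\psi_C$ maps $\ker h_{pi}$ onto $\ker h_{pi'}$. Thus $i$ and $i'$ are parallel.

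\emph{Step 3: counting.} Let $B$ be a maximal independent subset of $T$, and let $N=T\setminus B$. For $q\in N$, let $C_q$ be the unique circuit in $B+q$. Form the bipartite graph that joins each $q\in N$ to the elements of $C_q-q$.

We claim that if $i,i'\in C_p-p$ are joined by a path avoiding $p\in N$, then they are parallel in $C_p$. By transitivity, we may assume that the path has no interior vertex in $C_p$. Take a shortest such path,
\[
i=i_0,\ q_1,\ i_1,\ \dots,\ q_m,\ i_m=i'.
\]
It has no chords. The relations among the $\sigma_{pg}$, $g\in B\cup\{q_1,\dots,q_m\}$, are spanned by the $m$ relations with supports $C_{q_1},\dots,C_{q_m}$. Up to scalars, exactly one combination of these vanishes at $i_1,\dots,i_{m-1}$, and it involves all $m$ of them. Its support $C'$ is therefore a circuit containing $i$ and $i'$ but not $p$. Also
\[
|C_p\cup C'|\leq|B|+1+m-(m-1)\leq\alpha+2 .
\]
Step~2 now proves the claim.

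Start from the isolated vertices of $B$ and insert the vertices of $N$ one at a time. By the claim, each insertion merges at least $s$ connected components. Hence $1\leq|B|-(s-1)|N|$. Since $|B|\leq\alpha=s+t-1$ and $|N|\geq k+s-\alpha=k-t+1$, this gives $(s-1)(k-t)\leq t-1$.
\end{proof}

\subsection{The case $d=2k-2-t$ with invariant repair spaces}
Now assume that $k=\alpha+2$, that $t\geq3$, and that the repair spaces are invariant. Put
\[
E_i=W_i+\langle\sigma_{ji}:j\neq i\rangle .
\]
The next lemma restates the interference alignment properties of \cite{Shah} and \cite[Sec.~VI]{ZZ}. We include a proof in the present notation.

\begin{lemma}\label{align}
\emph{(A1)} For every $k$-set $I$ containing $i$, we have $E_i=W_i\oplus\bigoplus_{l\in I-i}\langle\sigma_{li}\rangle$. In particular, $\dim E_i=2\alpha+1$.

\emph{(A2)} For every $j$, any $\alpha$ of the $\sigma_{ji}$, $i\neq j$, form a basis of $W_j$.
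\end{lemma}
\begin{proof}
The sum in (A1) is direct by the MDS property. For $j\notin I$, choose a helper set containing $I-i+j$. By Lemma~\ref{part}, its symbols and $W_i$ span a space of dimension $\alpha+d-s=\alpha+k-1$. So $\sigma_{ji}$ lies in the sum.

For (A2), suppose $\sigma_{jp}\in\langle\sigma_{jg}:g\in S\rangle$, where $|S|=\alpha-1$ and $p\notin S$. Given $l\notin S+p+j$, choose a $k$-set $I\supseteq S+p+j$ with $l\notin I$. The codewords vanishing on $I-j$ are determined by node $j$, and also by node $l$. On them, $\sigma_{lg}$ is a nonzero multiple of $\sigma_{jg}$ for $g\in I-j$, by (A1). Hence $\sigma_{lp}\in\langle\sigma_{lg}:g\in S\rangle$ for every $l\notin S+p$.

Take a nonzero codeword that vanishes on $I-p$ and is annihilated by $\sigma_{pg}$ for $g\in S$. By (A1), it is annihilated by $E_g$ for all $g\in S$, and hence by every $\sigma_{lp}$. If $p$ fails together with $t-1$ nodes of $S$, all transmitted symbols are zero although node $p$ is not. This is a contradiction.
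\end{proof}

These properties force the code to be a plane code. The proof of the next lemma is in the Appendix.

\begin{lemma}\label{class}
After a finite field extension, there are points $P_1,\dots,P_n$ in $\mathbb P^2$, no three collinear, with the following property. For every $k$-set $I$, the code is isomorphic, node by node, to the plane code on these points in suitable affine coordinates. The isomorphism carries $\sigma_{li}$ to a multiple of $c_l(m_{li})$ for all $i\in I$ and $l\neq i$.
\end{lemma}

\begin{theorem}\label{nec}
The points in Lemma~\ref{class} form an $s$-monoidal set.
\end{theorem}
\begin{proof}
Fix $j$ and a $d$-set $H$ not containing $j$. Choose a failed set $\mathcal F\ni j$ disjoint from $H$, and let all newcomers use $H$. Apply Lemma~\ref{class} with $I\supseteq\mathcal F$.

Let $j'\in\mathcal F-j$. The $d+t-1=2\alpha+1$ symbols received by $j'$ span a space containing $E_{j'}$, so they form a basis of $E_{j'}$. Thus the symbol sent by $j$ to $j'$ is a nonzero element of $E_j\cap E_{j'}$. By (A1) and (A2), this intersection is $\langle\sigma_{jj'},\sigma_{j'j}\rangle$. By (\ref{key}), it is spanned by $c_j(m_{jj'})$ and $b_j(m_{jj'})$.

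Let $\mathcal K$ be the space of pairs in $\mathcal R_\alpha$ that vanish at $P_i$ for all $i\in H$. By Lemma~\ref{part}, $\dim\mathcal K=2\alpha+1-d=t-1$. The symbol sent by $j$ is a combination of its helper symbols. So a nonzero combination of $A(m_{jj'})$ and $B(m_{jj'})$ vanishes for all $(A,B)\in\mathcal K$.

Consequently, for $R,R'\in\mathcal K$, the polynomial $[R,R']$ vanishes at the slopes of all $2\alpha+1$ nodes of $H\cup(\mathcal F-j)$. Its degree is at most $2\alpha-1$, so it is zero. Hence $\mathcal K$ consists of multiples of one coprime pair $R_H$.

Let $R_H$ have height $e$ and be nonzero at exactly $\mu$ points of $H$. Then $hR_H\in\mathcal K$ if and only if $\deg h\leq\alpha-e$ and $h$ vanishes at those $\mu$ slopes. So $t-1=\alpha-e+1-\mu$, that is, $e+\mu=s+1$. Here $e\geq1$, since a pair of height $0$ would give $\mu=d>s+1$.

We have proved a statement that does not depend on coordinates: for each $H$, some monoid with vertex $P_j$, of degree $e$, misses exactly $s+1-e$ points of $H$. Now use a single affine chart for all $H$. Let $H$ and $H'$ share $d-1$ nodes, with monoids of degrees $e$ and $e'$. By (\ref{par}), $[R_H,R_{H'}]$ has at least
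\[
d-1-(2s+2-e-e')=e+e'+t-3\geq e+e'
\]
roots, so it is zero. Hence the monoid is the same for all $H$.

It therefore misses the same number of points in every $d$-subset of $[n]-j$, and it does not miss them all. Since $d<n-1$, it misses none. Thus $e=s+1$.
\end{proof}

Theorem~\ref{nec} and Lemma~\ref{bez} complete the proof of Theorem~\ref{main}(b).

\section{Conclusions}\label{sec6}
Scalar MSCR codes exist with one helper fewer than the product matrix construction requires. For $t\leq2$ this holds at every length and completes the list of parameters of linear scalar codes. For $t\geq3$ and invariant repair spaces, the boundary case is equivalent to the existence of monoidal sets, and it is settled when $d-k$ is a prime power.

Three questions remain open. First, we do not know the maximum size of an $s$-monoidal set for general $s$. Second, noninvariant repair might give further scalar codes, either when $d=2k-2-t$ and $t\geq3$, or when $d<2k-2-t$ and $(d-k)(k-t)<t$. Third, the field in Theorem~\ref{t2} has size $n^{O(k)}$, and we do not know whether polynomial size suffices.

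\appendices
\section{Proof of Lemma~\ref{class}}
Fix a $k$-set $I$ and put $J=[n]\setminus I$. Note that $|J|\geq\alpha\geq4$. By (A2), we can scale the functionals so that $\sum_{l\in I-i}\sigma_{il}=0$ for each $i\in I$.

For distinct $i,l,r\in I$, let $\bm v^{ilr}$ be the codeword that vanishes on $I-i$ and has $\sigma_{il}=1$, $\sigma_{ir}=-1$ and $\sigma_{ig}=0$ for all other $g\in I$. These codewords span the code.

\emph{Step 1: a normal form.} For $j\in J$, let $X_j\subset\F^I$ be the two-dimensional space of relations among the $\sigma_{ji}$, $i\in I$. Let $\xi_{il}=-\xi_{li}$ be its Pl\"ucker coordinates. They are nonzero for $i\neq l$, by (A2). For each $i$, the vector $(\xi_{ig})_{g\in I}$ lies in $X_j$.

By (A1), $\sigma_{jl}\equiv\sum_{i\in I-l}a_{il}\sigma_{il}\pmod{W_l}$, and each $a_{il}$ is nonzero by the MDS property. On $\bm v^{ilr}$ we have $\sigma_{jl}=a_{il}$, $\sigma_{jr}=-a_{ir}$, and $\sigma_{jg}=0$ for $g\in I\setminus\{i,l,r\}$. The relation $(\xi_{ig})_g$ then shows that $\mu_i=\xi_{il}a_{il}$ does not depend on $l$.

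Replace each $\sigma_{jl}$ by $\mu_l\sigma_{jl}$, and accordingly $\xi_{il}$ by $\xi_{il}/(\mu_i\mu_l)$. Then $a_{il}=1/\xi_{il}$. Using also the relation $(\xi_{lg})_g$, we obtain
\begin{equation}\label{nf}
(\sigma_{ji},\sigma_{jl},\sigma_{jr})(\bm v^{ilr})=\xi_{lr}\cdot\frac{(\xi_{lr},\ \xi_{ri},\ \xi_{il})}{\xi_{il}\xi_{lr}\xi_{ri}} .
\end{equation}
So the normalized spaces $X_j$ determine the code, together with the lines $\langle\sigma_{ji}\rangle$ for $i\in I$.

For $\tau=\{i,l,r\}$ and $\beta\in\F^\tau$, put
\[
\bm v^\beta=\beta_i\bm v^{ilr}+\beta_l\bm v^{lri}+\beta_r\bm v^{ril}.
\]
By (\ref{nf}), its content at $j\in J$ is $(\beta_i\xi_{lr}+\beta_l\xi_{ri}+\beta_r\xi_{il})\bm w_j$. Here $\bm w_j\neq0$ is independent of $\beta$ and is annihilated by $\sigma_{jg}$ for $g\in A:=I\setminus\tau$. Thus $\bm v^\beta$ vanishes at $j$ exactly when $\beta\in X_j|_\tau$.

By (A1), the $\bm v^\beta$ form the subcode $\mathcal C_A$ annihilated by all $E_g$, $g\in A$. They vanish on the $\alpha-1$ nodes of $A$. So, by the MDS property,
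\begin{equation}\label{two}
\text{a nonzero $\bm v^\beta$ vanishes on at most two nodes of $\tau\cup J$.}
\end{equation}
This step used only the MDS property, (A1) and (A2).

\emph{Step 2: no two of the $X_j$ are diagonally equivalent.} Let $j\neq j'$ be in $J$, and let $X_j$ and $X_{j'}$ have Pl\"ucker coordinates $\xi$ and $\eta$. Suppose that $\eta_{il}=\kappa\,\omega_i\omega_l\,\xi_{il}$ for nonzero scalars $\kappa,\omega_i$.

By (\ref{nf}), $\sigma_{ji}-\kappa\omega_i^2\sigma_{j'i}$ vanishes on all $\bm v^{ilr}$, hence on all codewords that vanish on $I-i$. By (A1), it is then a combination of the $\sigma_{li}$, $l\in I-i$. This is a dependence among $k+1\leq d$ helper symbols for node $i$, contrary to Lemma~\ref{part}.

\emph{Step 3: any two of the $X_j$ intersect.} Keep $j,j',\xi,\eta$. By (A1), we can scale the $\sigma_{ij}$, $i\in I$, so that
\[
\sum_{i\in I}\sigma_{ij}\equiv0,\qquad \sigma_{j'j}\equiv\sum_{i\in I}e_i\sigma_{ij}\pmod{W_j}.
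\]
The $e_i$ are distinct. Otherwise a combination of these two congruences would be a relation among only $k$ nodes.

Evaluate both congruences on $\bm v^\beta$ for $\beta\in X_j|_\tau$. The first gives $\sigma_{ij}(\bm v^{ilr})=\nu\xi_{lr}$ for the three cyclic rotations of $(i,l,r)$, with a common scalar $\nu$. The second gives
\[
\sigma_{j'j}(\bm w_{j'})\sum_{\rm cyc}\beta_i\eta_{lr}=\nu\sum_{\rm cyc}\beta_ie_i\xi_{lr}
\qquad\text{whenever}\qquad\sum_{\rm cyc}\beta_i\xi_{lr}=0.
\]
By (A2), $\sigma_{j'j}(\bm w_{j'})\neq0$. Hence $\eta_{lr}/\xi_{lr}=ae_i+b$ for the three rotations, where $a$ and $b$ depend only on $\tau$.

It follows that the antisymmetric function $(e_l-e_r)\eta_{lr}/\xi_{lr}$ sums to zero around every triangle. So there are scalars $e'_i$, necessarily distinct, with
\begin{equation}\label{prod}
\eta_{lr}(e_l-e_r)=\xi_{lr}(e'_l-e'_r)\qquad\text{for all }l,r\in I.
\end{equation}

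Regard $\xi$, $\eta$, $e$ and $e'$ as configurations of distinct points on $\mathbb P^1$ indexed by $I$, where $e$ has Pl\"ucker coordinates $e_l-e_r$. On a four-element subset, labeled $1,2,3,4$, put
\[
\bar\xi=(\xi_{12}\xi_{34},\ \xi_{13}\xi_{42},\ \xi_{14}\xi_{23}),
\]
and define $\bar\eta,\bar e,\bar e'$ likewise. Each triple sums to zero, and its projective class encodes the cross-ratio.

A triple with sum zero is the list of values of a binary linear form at $(1,0)$, $(0,1)$ and $(-1,-1)$. A binary quadratic form is determined by its values at these points. By (\ref{prod}), $\bar\eta\,\bar e=\bar\xi\,\bar e'$ coordinatewise. Unique factorization shows that $\bar\xi$ is proportional to $\bar\eta$ or to $\bar e$. So on every four-element subset, $\xi$ has the same cross-ratio as $\eta$ or as $e$.

By Step~2, $\xi$ and $\eta$ have different cross-ratios on some four-element set $S$. If two configurations agree on two four-element subsets of a five-element set, they are projectively equivalent on that set. So in any five-element set containing $S$, the configuration $\xi$ agrees with $\eta$ on at most one four-element subset. It agrees with $e$ on all the others, and hence on the whole five-element set. All these sets contain $S$, so $\xi$ and $e$ are projectively equivalent on $I$.

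Thus $\xi_{lr}=\kappa\,\omega_l\omega_r(e_l-e_r)$ for some nonzero $\kappa,\omega_i$. By (\ref{prod}), $\eta_{lr}=\kappa\,\omega_l\omega_r(e'_l-e'_r)$. The vector $(\omega_i)_{i\in I}$ therefore lies in $X_j\cap X_{j'}$.

\emph{Step 4: the points.} By (\ref{two}), no nonzero vector lies in three of the $X_j$. They are distinct and meet pairwise, so they all lie in the three-dimensional space $\Lambda$ spanned by any two of them. Again by (\ref{two}), $X_j|_\tau\neq X_{j'}|_\tau$ for $j\neq j'$. So the restriction $\Lambda\to\F^\tau$ is an isomorphism for every $\tau$.

View $\Lambda$ as the space of linear forms on a projective plane. For $i\in I$, let $P_i$ be the point given by the $i$-th coordinate functional. For $j\in J$, let $P_j$ be the common zero of $X_j$. For $\lambda\in\Lambda$, the content of $\bm v^{\lambda|_\tau}$ at a node $u\notin A$ is $\lambda(P_u)$ times a fixed nonzero vector. Any three nodes lie in some $\tau\cup J$, so (\ref{two}) shows that no three points are collinear.

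The configuration does not depend on $I$, up to projective equivalence. To see this, let $|I\cap I'|=k-1$. For each $A\subset I\cap I'$ of size $\alpha-1$, the subcode $\mathcal C_A$ is defined without reference to $I$, and it determines the configuration on $[n]\setminus A$. These sets cover $[n]$. They all contain the $n-k+1\geq4$ nodes outside $I\cap I'$, so the resulting projectivities coincide.

\emph{Step 5: comparison with the plane code.} Extend the field and choose affine coordinates in which the $P_i$ are finite and have distinct $x$-coordinates. Multiplying all $\sigma_{il}$, $l\in I-i$, by a scalar depending on $i$ rescales the $i$-th coordinate of every $X_j$ in the same way. So we may assume that
\begin{equation}\label{Xj}
X_j=\{(\lambda(P_i))_{i\in I}:\ \lambda\text{ is an affine function with }\lambda(P_j)=0\}.
\end{equation}

The plane code on these points has the MDS property by Lemma~\ref{mds}. It satisfies (A1) by (\ref{key}), and (A2) by interpolation. So Step~1 applies to it. For $i,l\in I$, use the scaling
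\[
\sigma_{il}=\frac{c_i(m_{il})}{(x_l-x_i)\prod_{g\in I\setminus\{i,l\}}(x_g-x_i)(m_{ig}-m_{il})}.
\]
Since $\deg c_i\leq\alpha-1$, Lagrange interpolation gives $\sum_l\sigma_{il}=0$.

For $\lambda=\lambda_0+\lambda_1x+\lambda_2y$, encode the triple $(\lambda_0,\lambda_1,\lambda_2)\prod_{g\in A}(y_g-x_gz-w)$. The nodes of $A$ store zero, and each node $u\notin A$ stores
\[
\lambda(P_u)\prod_{g\in A}(x_g-x_u)(m_{ug}-z).
\]
On this codeword, $\sigma_{il}=-\sigma_{ir}=\lambda(P_i)/\delta$, where
\[
\delta=(x_l-x_i)(y_r-y_i)-(x_r-x_i)(y_l-y_i)
\]
is invariant under cyclic rotation of $(i,l,r)$. So the codeword is $\bm v^\beta$ with $\beta=\lambda|_\tau/\delta$. It vanishes at $j\in J$ exactly when $\lambda(P_j)=0$.

Hence the normalized spaces of the plane code agree with (\ref{Xj}) on every triple $\tau$. Their Pl\"ucker coordinates are then proportional, so the spaces are equal. By (\ref{nf}), the two codes are isomorphic as claimed.\hfill$\square$

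\end{document}
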